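# A short proof of the ultraviolet asymptotics of the Lieb–Loss energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bach and Hach showed that the lowest energy of the Pauli–Fierz Hamiltonian among product states is asymptotic to a constant times $\alpha^{2/7}\Lambda^{12/7}$. We give a short, elementary proof with better error terms, valid for all $\alpha,\Lambda>0$. The lower bound follows from one pointwise uncertainty relation and one substitution. The upper bound uses a Gaussian in finitely many field variables. The estimate printed by Bach and Hach needs a corrected constant and fails for extreme values of $\alpha$. We determine the exact range in which it holds and prove it on that whole range.

## 1. Introduction

Consider the Pauli–Fierz Hamiltonian
$$H=\tfrac12\big(-i\nabla-\sqrt\alpha\,A(x)\big)^2+H_{\rm ph}$$
with ultraviolet cutoff $\Lambda$, normalized as in [BH] (see Section 2). The *Lieb–Loss energy* $E=E(\alpha,\Lambda)$ is the infimum of its expectation over normalized product states $\phi\otimes\psi$. It is compared with
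$$\mathcal F_\beta(\phi)=\tfrac12\|\nabla\phi\|_2^2+\beta\|\phi\|_1,\qquad F[\beta]=\inf\{\mathcal F_\beta(\phi):\phi\in H^1\cap L^1(\mathbb R^3),\ \|\phi\|_2=1\}.$$
By scaling, $F[\beta]=\beta^{4/7}F[1]$. Throughout,
$$\beta=\sqrt{\frac\alpha2}\,\frac{\Lambda^3}{3\pi^2},\qquad E_*=F[\beta]=\kappa\,\alpha^{2/7}\Lambda^{12/7},\qquad \kappa=(18\pi^4)^{-2/7}F[1]=0.5875\ldots$$
The two small parameters are
$$\delta=(\alpha/\Lambda)^{1/7},\qquad \varepsilon=(\alpha^5\Lambda^2)^{-1/7}.$$

### Known results

Lieb and Loss [LL] proved that $c\,\alpha^{1/2}\Lambda^{3/2}\le\inf\sigma(H)\le E\le C\alpha^{2/7}\Lambda^{12/7}$ for fixed $\alpha$ and large $\Lambda$.

Bach and Hach identified the functional $\mathcal F_\beta$. Their main theorem [BH, Theorem 1.1] states that, with universal constants $F_1$ and $C$,
$$-C\Big(\frac\alpha\Lambda\Big)^{4/49}\le\frac{E}{F_1\,\alpha^{2/7}\Lambda^{12/7}}-1\le C\Big(\frac\alpha\Lambda\Big)^{4/105}\tag{BH}$$
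for $\alpha>0$ and $\Lambda\ge1$. The proof introduces an infrared cutoff and removes the phase of $\phi$ by a Weyl transformation. It then computes the photon energy by minimizing over Bogoliubov transformations. The resulting trace is estimated using IMS localization, a smooth functional calculus and the Birman–Solomyak inequality.

Futakuchi [F] recently proved the deeper result that $\inf\sigma(H)$, as well as $E$, is asymptotic to $E_*$. (His $e^2$ is our $2\alpha$.) This holds as $\delta,\varepsilon\to0$ with $\log(2+\alpha)=o(\delta^{-1/3})$. His upper bound has relative error $O(\delta^{1/2})$. It uses a periodization theorem, the trace formula for coupled oscillators, and coherent states. His lower bound is stated without a rate. It uses localization, periodization, a blockwise Born–Oppenheimer bound and a magnetic Neumann estimate. He also observed that the leading constant in [BH] must be corrected, and that the asymptotics fails when $\varepsilon\to\infty$.

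### Results

**Theorem 1.** *There is a universal constant $C$ such that, for all $\alpha>0$ and $\Lambda>0$,*
$$\frac1{1+9\pi^2\kappa\,\varepsilon}\ \le\ \frac{E}{\kappa\,\alpha^{2/7}\Lambda^{12/7}}\ \le\ 1+C\big(\delta+\delta^{3/2}\big).$$

For fixed $\alpha$, the relative error thus lies between $-O(\Lambda^{-2/7})$ and $O(\Lambda^{-1/7})$. The previous exponents were $4/49$ for the lower bound [BH], and $4/105$ [BH] and $1/14$ [F] for the upper bound.

Letting $\Lambda\to\infty$ shows that the only possible constant in (BH) is $F_1=\kappa$, in agreement with [F]. (The proof in [BH] has $(2\pi)^{3/2}\beta$ in place of $\beta$.) Even with this constant, (BH) is false if asserted for literally all $\alpha>0$. The next theorem shows that Theorem 1 implies each half of (BH) wherever that half is true.

**Theorem 2.** *Let $F_1=\kappa$, and let $S$ be any set of pairs $(\alpha,\Lambda)$ with $\alpha>0$ and $\Lambda\ge1$.*

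*(a) The upper bound in (BH) holds on $S$ with some constant if and only if $\sup_S\alpha/\Lambda<\infty$.*

*(b) The lower bound in (BH) holds on $S$ with some constant if and only if $\inf_S\alpha^{39}\Lambda^{10}>0$.*

*In particular, (BH) holds with a universal constant for $\Lambda^{-10/39}\le\alpha\le\Lambda$.*

The "if" parts follow at once from Theorem 1. Indeed, the upper and lower errors in (BH) are $\delta^{4/15}$ and $\delta^{4/7}$, and
$$\varepsilon/\delta^{4/7}=(\alpha^{39}\Lambda^{10})^{-1/49}.\tag{1}$$
Sections 2–4 therefore contain the entire proof of the Bach–Hach theorem. Section 5 only shows that the range cannot be enlarged.

### What is new

The main contribution is the simplicity of the proof. It needs no infrared cutoff, localization, periodization or diagonalization of a quadratic Hamiltonian, and there are no error parameters to balance. The only inputs are textbook facts about Fock space, trace norms, Sobolev functions and symmetric rearrangement. The error terms in Theorem 1 and the exact range in Theorem 2 are also new. Unlike [F], we prove no lower bound for states that are not products.

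Several ideas come from earlier work.

- Bounding the energy by a commutator goes back to Lieb and Yamazaki [LY], and to [LL] for this model. In [F], a blockwise Hardy inequality in field space produces the $L^1$ norm. Our observation is that, for product states, the commutator at a *single point* already gives the sharp constant, and that a substitution then replaces localization.
- The inequality in Lemma 4 is from [LL]. We give a direct proof.
- Lemma 3 and its proof are due to Carlen and Loss [CL]; see also [H]. We include the proof for completeness.

## 2. The model

We use the unitary Fourier transform, and $C,c$ denote positive universal constants from now on. Let $P$ be the orthogonal projection on $L^2(\mathbb R^3;\mathbb C^3)$ with Fourier multiplier
$$P(k)=\mathbf 1_{|k|\le\Lambda}\big(I-kk^{T}/|k|^2\big),$$
and let $\omega$ be the multiplier $|k|$. Both map real vector fields to real vector fields.

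The photon space is the bosonic Fock space over $\mathfrak h=\operatorname{Ran}P$. It has vacuum $\Omega$, number operator $\mathcal N$ and field energy $H_{\rm ph}=d\Gamma(\omega)$. For real $f\in\mathfrak h$ with bounded Fourier transform, put
$$A(f)=a(\omega^{-1/2}f)+a^*(\omega^{-1/2}f).$$

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis of $\mathbb R^3$. Let $e_{x,\nu}\in\mathfrak h$ be the real field with Fourier transform $(2\pi)^{-3/2}e^{-ik\cdot x}P(k)\mathbf e_\nu$, so that $\langle e_{x,\nu},f\rangle=f_\nu(x)$ for $f\in\mathfrak h$. Define
$$A_\nu(x)=A(e_{x,\nu}),\qquad b_\nu(x)=a(\omega^{1/2}e_{x,\nu}).$$
Then $A(x)$ is the vector potential of [BH]. Squared norms and inner products of vector-valued quantities include the sum over $\nu$.

For $s=-1,0,1$ we have
$$\sum_\nu\|\omega^{s/2}e_{x,\nu}\|^2=\frac2{(2\pi)^3}\int_{|k|\le\Lambda}|k|^s\,dk=\frac{\Lambda^{3+s}}{(3+s)\pi^2}.$$
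The canonical commutation relations therefore give $[b(x),A(f)]=f(x)$ and
$$\sum_\nu[b_\nu(x),A_\nu(x)]=n:=\frac{\Lambda^3}{3\pi^2},\qquad \sum_\nu[b_\nu(x),b_\nu^*(x)]=m:=\frac{\Lambda^4}{4\pi^2},\qquad \|A(x)\Omega\|^2=\frac{\Lambda^2}{2\pi^2}.\tag{2}$$
Commutators are understood as forms on $D(\mathcal N^{1/2})$. We set $g=\sqrt{\alpha/2}$, so that $\beta=gn$.

By Plancherel's theorem, $\|H_{\rm ph}^{1/2}\psi\|^2=\int\|b(x)\psi\|^2dx$. Thus $E$ is the infimum of
$$\mathcal E(\phi,\psi)=\frac12\int\big\|\big(-i\nabla\phi(x)-\sqrt\alpha\,\phi(x)A(x)\big)\psi\big\|^2dx+\int\|b(x)\psi\|^2dx$$
over normalized $\phi\in H^1(\mathbb R^3)$ and $\psi\in D(\mathcal N^{1/2})$, as in [BH].

Put $r=|\phi|$ and $v=\alpha^{-1/2}\operatorname{Im}(\nabla\phi/\phi)$, with $v=0$ where $\phi=0$. Where $\phi\ne0$,
$$-i\nabla\phi-\sqrt\alpha\,\phi A=\frac\phi r\Big(-i\nabla r-\sqrt\alpha\,r\,(A-v)\Big),$$
while $\nabla\phi=\nabla r=0$ almost everywhere on $\{\phi=0\}$. Since $A(x)-v(x)$ is symmetric, the cross term in the squared norm vanishes. Hence
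$$\mathcal E(\phi,\psi)=\tfrac12\|\nabla r\|_2^2+\int(T+U)\,dx,\tag{3}$$
where
$$T(x)=\|b(x)\psi\|^2,\qquad U(x)=g^2r(x)^2\,\|(A(x)-v(x))\psi\|^2.$$

## 3. The lower bound

Fix $\phi$ and $\psi$, and write $\mathcal E=\mathcal E(\phi,\psi)$. At each point $x$ the real vector $v(x)$ commutes with $b(x)$, so (2) gives
$$n=\langle b^*\psi,(A-v)\psi\rangle-\langle(A-v)\psi,b\psi\rangle,\qquad \|b^*\psi\|^2=T+m.$$
By the Cauchy–Schwarz inequality,
$$n^2\le\|(A-v)\psi\|^2\big(\sqrt{T+m}+\sqrt T\big)^2\le\|(A-v)\psi\|^2\,(4T+2m).$$
Multiplying by $g^2r^2$, we obtain
$$\beta^2r^2\le U(4T+2m)\le(T+U)^2+2m(T+U).\tag{4}$$

Now let $t=m/\beta$ and substitute
$$w=\sqrt{r^2+t^2}-t,\qquad\text{so that}\qquad r^2=w^2+2tw.$$
Then (4) gives $T+U\ge\beta w$. Also $0\le w\le r$ and $|\nabla w|\le|\nabla r|$. By (3), $w\in L^1$ and
$$\mathcal E\ge\mathcal F_\beta(w).$$
In particular $\mathcal E\ge\beta\|w\|_1$. Since $0<\|w\|_2\le1$, we also have
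$$\mathcal E\ge\|w\|_2^2\,\mathcal F_\beta\big(w/\|w\|_2\big)\ge\|w\|_2^2\,E_*.$$
Integrating $r^2=w^2+2tw$ and using these two bounds gives
$$1=\|w\|_2^2+2t\|w\|_1\le\mathcal E\Big(\frac1{E_*}+\frac{2m}{\beta^2}\Big)=\mathcal E\Big(\frac1{E_*}+\frac{9\pi^2}{\alpha\Lambda^2}\Big).$$
Since $E_*=\kappa\varepsilon\,\alpha\Lambda^2$, this is the lower bound in Theorem 1. ∎

## 4. The upper bound

### The electron state

Let $j_0(s)=\sin s/s$, and let $\mu=4.4934\ldots$ be the first positive zero of $j_0'$. Write $B_R$ for the ball of radius $R$ about the origin, and set
$$u(x)=\Big(1-\frac{j_0(\mu|x|)}{j_0(\mu)}\Big)\mathbf 1_{B_1}(x),\qquad \phi_R=\frac{u(\cdot/R)}{\|u(\cdot/R)\|_2}.$$
Since $j_0$ decreases on $[0,\mu]$ and $j_0(\mu)<0$, we have $u\ge0$.

Both $u$ and $\nabla u$ vanish on $\partial B_1$, so $(\Delta+\mu^2)u=\mu^2\mathbf 1_{B_1}$ as distributions on $\mathbb R^3$. The Fourier transform of $\mathbf 1_{B_1}$ is a multiple of $(\sin|k|-|k|\cos|k|)/|k|^3$, and $\hat u$ is bounded. Hence
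$$|\hat u(k)|\le C(1+|k|)^{-4}.\tag{5}$$

**Lemma 3** (Carlen–Loss). *The infimum $F[\beta]$ is attained at $\phi_R$ with $R=R_1\beta^{-2/7}$, where $R_1>0$ is universal.*

*Proof.* Let $f\in H^1\cap L^1$ with $\|f\|_2=1$. Symmetric decreasing rearrangement does not increase $\mathcal F_\beta$, so assume $f$ is nonnegative, radial and nonincreasing. Choose $R$ with $\|\phi_R\|_1=\|f\|_1$, and let $\bar f$ be the mean of $f$ over $B_R$. Then $f\le\bar f$ outside $B_R$.

The first nonzero radial Neumann eigenvalue of $B_R$ is $(\mu/R)^2$, with eigenfunction $j_0(\mu|x|/R)$. Therefore
$$1=\int f^2\le\int_{B_R}(f-\bar f)^2+\bar f\,\|f\|_1\le\frac{R^2}{\mu^2}\|\nabla f\|_2^2+\frac{\|f\|_1^2}{|B_R|}.$$
Both inequalities are equalities for $\phi_R$. Hence $\|\nabla f\|_2\ge\|\nabla\phi_R\|_2$, and so $\mathcal F_\beta(f)\ge\mathcal F_\beta(\phi_R)$. It remains to minimize over $R$ the expression
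$$\mathcal F_\beta(\phi_R)=\tfrac12R^{-2}\|\nabla\phi_1\|_2^2+\beta R^{3/2}\|\phi_1\|_1,$$
which gives $R=R_1\beta^{-2/7}$. ∎

At the minimum, $\beta\|\phi_R\|_1=\frac47F[\beta]$. Elementary integration gives $\|\nabla\phi_1\|_2^2=3\mu^2/5$ and $\|\phi_1\|_1^2=8\pi/15$, so
$$F[1]=7(\mu^2/10)^{3/7}(\pi/30)^{2/7}=4.9646\ldots$$

### The photon state

Below, scalar functions also denote multiplication operators on $L^2(\mathbb R^3;\mathbb C^3)$, and $\|\cdot\|_{\rm tr}$ is the trace norm.

**Lemma 4.** *Let $\phi\in H^1$ be real, bounded and normalized, with $P\phi$ of trace class. Then*
$$E\le\tfrac12\|\nabla\phi\|_2^2+g\|P\phi\|_{\rm tr}.$$

*Proof.* Take a singular value decomposition $P\phi=\sum_js_j|f_j\rangle\langle h_j|$, with $s_j>0$ and real orthonormal systems $(f_j)$ and $(h_j)$. Since $\phi h_j\in L^1$, the field $f_j=s_j^{-1}P(\phi h_j)$ has bounded Fourier transform. Put $X_j=A(f_j)$.

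For a real field $h\in L^2$ we have $\int\phi(x)\,h(x)\cdot A(x)\psi\,dx=A(P\phi h)\psi$. Complete $(h_j)$ to a real orthonormal basis by vectors in the kernel of $P\phi$. Parseval's identity then gives
$$\int\phi(x)^2\|A(x)\psi\|^2dx=\sum_js_j^2\|X_j\psi\|^2.\tag{6}$$

The $X_j$ commute. In the vacuum, any finitely many of them are jointly centered Gaussian, with the real positive definite covariance $\Gamma_{jl}=\langle\omega^{-1/2}f_j,\omega^{-1/2}f_l\rangle$. By (2) and (6),
$$\sum_js_j^2\,\Gamma_{jj}=\frac{\Lambda^2}{2\pi^2}<\infty.\tag{7}$$

With a normalizing constant $c_N$, take
$$\psi_N=c_N\exp\Big(-\frac g2\sum_{j\le N}s_jX_j^2\Big)\Omega,\qquad \sigma_j=\|X_j\psi_N\|^2.$$
The relations $b(x)\Omega=0$ and $[b(x),X_j]=f_j(x)$ give
$$b(x)\psi_N=-g\sum_{j\le N}s_jf_j(x)X_j\psi_N.$$
To justify this, write $\psi_N$ as a Gaussian Fourier integral of the coherent vectors $\Omega_\xi=e^{i\sum\xi_jX_j}\Omega$, $\xi\in\mathbb R^N$. They satisfy $b(x)\Omega_\xi=i\sum_j\xi_jf_j(x)\Omega_\xi$ and $\|\mathcal N^{1/2}\Omega_\xi\|=O(|\xi|)$. This also shows that $\psi_N\in D(\mathcal N^{1/2})$.

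Since the $f_j$ are orthonormal, $\int T=g^2\sum_{j\le N}s_j^2\sigma_j$. Since $v=0$, equations (3) and (6) yield
$$\mathcal E(\phi,\psi_N)=\tfrac12\|\nabla\phi\|_2^2+2g^2\sum_{j\le N}s_j^2\sigma_j+g^2\sum_{j>N}s_j^2\sigma_j.\tag{8}$$

Let $M\ge N$, and restrict $\Gamma$ to the first $M$ indices. In the state $\psi_N$, the joint density of $X_1,\dots,X_M$ is proportional to $\exp\big(-\frac12y\cdot(\Gamma^{-1}+D)y\big)$, where
$$D=\operatorname{diag}(2gs_1,\dots,2gs_N,0,\dots,0).$$
Their covariance is therefore $(\Gamma^{-1}+D)^{-1}$. This matrix is at most $\Gamma$, and for $M=N$ it is at most $D^{-1}$. Hence $\sigma_j\le\Gamma_{jj}$ for all $j$, and $\sigma_j\le1/(2gs_j)$ for $j\le N$. Thus
$$\mathcal E(\phi,\psi_N)\le\tfrac12\|\nabla\phi\|_2^2+g\sum_{j\le N}s_j+g^2\sum_{j>N}s_j^2\,\Gamma_{jj}.$$
By (7), the last sum tends to $0$ as $N\to\infty$. ∎

### The trace norm

**Lemma 5.** *For all $R,\Lambda>0$,*
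$$\|P\phi_R\|_{\rm tr}\le n\|\phi_R\|_1\Big(1+C(R\Lambda)^{-1}+C(R\Lambda)^{-3/2}\Big).$$

*Proof.* A dilation replaces $(R,\Lambda)$ by $(1,R\Lambda)$. It therefore suffices to prove that
$$\|Pu\|_{\rm tr}\le n\|u\|_1+C(\Lambda^2+\Lambda^{3/2})\qquad\text{for all }\Lambda>0.$$
With $\chi=\mathbf 1_{B_1}$ we have $u=u\chi$, so
$$Pu=PuP\chi+Pu(1-P)\chi.$$
The operator $PuP$ is nonnegative with trace $n\|u\|_1$. So the first term has trace norm at most $n\|u\|_1$.

By Plancherel's theorem, the second term is a weak integral of rank-one operators:
$$Pu(1-P)\chi=\frac1{(2\pi)^3}\int\sum_z\big|P(u\,e^{ip\cdot x}z)\big\rangle\big\langle\chi\,e^{ip\cdot x}z\big|\,dp.$$
Here $z$ runs over an orthonormal basis of $\ker P(p)$. We take $z=p/|p|$ if $|p|\le\Lambda$, and $z=\mathbf e_1,\mathbf e_2,\mathbf e_3$ otherwise. The trace norm of this term is thus at most
$$C\int\sum_z\|P(u\,e^{ip\cdot x}z)\|_2\,dp.$$

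*The region $|p|\le\Lambda$.* The projection $P$ annihilates the gradient
$$\nabla(ue^{ip\cdot x})=e^{ip\cdot x}\nabla u+i|p|\,ue^{ip\cdot x}z.$$
Hence $\|P(ue^{ip\cdot x}z)\|_2\le\|\nabla u\|_2/|p|$, and this region contributes at most $C\Lambda^2$.

*The region $|p|=\Lambda+\tau$ with $\tau>0$.* Here $|k-p|\ge\tau$ whenever $|k|\le\Lambda$. By (5),
$$\|P(ue^{ip\cdot x}z)\|_2^2\le\int_{|k|\le\Lambda}|\hat u(k-p)|^2dk\le C\min\big\{(1+\tau)^{-5},\ \Lambda^3(1+\tau)^{-8}\big\}.$$
Since $|p|^2\le2\Lambda^2+2\tau^2$, this region contributes at most
$$C\int_0^\infty\Big(\frac{\Lambda^2}{(1+\tau)^{5/2}}+\frac{\Lambda^{3/2}\tau^2}{(1+\tau)^4}\Big)d\tau\le C(\Lambda^2+\Lambda^{3/2}).\qquad∎$$

### End of the proof of Theorem 1

Take $R$ from Lemma 3, so that $R\Lambda=c/\delta$. Since $gn=\beta$, Lemmas 4 and 5 give
$$E\le\tfrac12\|\nabla\phi_R\|_2^2+\beta\|\phi_R\|_1\big(1+C(\delta+\delta^{3/2})\big)\le E_*\big(1+C(\delta+\delta^{3/2})\big).\qquad∎$$

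## 5. The range cannot be enlarged

We prove the "only if" parts of Theorem 2.

**(a)** The standard bound $\|a(\omega^{1/2}f)\psi\|\le\|f\|\,\|H_{\rm ph}^{1/2}\psi\|$ gives $T(x)\le n\int T$. Integrating the first inequality in (4), we get
$$\beta^2\le4n\Big(\int T\Big)\Big(\int U\Big)+2m\int U\le n\mathcal E^2+2m\mathcal E\le n\Big(\mathcal E+\frac mn\Big)^2.$$
This recovers, for product states, a lower bound of the type proved in [LL]:
$$E\ge\frac{\alpha^{1/2}\Lambda^{3/2}}{\sqrt6\,\pi}-\frac34\Lambda.$$
Suppose that $\alpha/\Lambda\to\infty$ along a sequence with $\Lambda\ge1$. Then $\delta\to\infty$ and $E/E_*\ge c\,\delta^{3/2}-o(1)$. So no bound $E/E_*\le1+C\delta^{4/15}$ can hold along the sequence.

**(b)** For positive definite matrices $\Gamma,D$ and $0\le\theta\le1$,
$$(\Gamma^{-1}+D)^{-1}\le\theta^2\Gamma+(1-\theta)^2D^{-1}.$$
To see this, use $z\cdot K^{-1}z=\sup_y(2z\cdot y-y\cdot Ky)$ and split $z=\theta z+(1-\theta)z$.

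In the proof of Lemma 4 we therefore have $\sigma_j\le\theta^2\Gamma_{jj}+(1-\theta)^2/(2gs_j)$ for $j\le N$. Insert this in (8), use (7), and let $N\to\infty$:
$$E\le\tfrac12\|\nabla\phi\|_2^2+(1-\theta)^2g\|P\phi\|_{\rm tr}+\theta^2\frac{\alpha\Lambda^2}{2\pi^2}.$$
Let $\phi=\phi_R$ be the minimizer from Lemma 3. Using Lemma 5, $\beta\|\phi_R\|_1=\frac47E_*$ and $(1-\theta)^2\le1-\theta$, we obtain
$$\frac E{E_*}\le1-\frac47\theta+\frac{\theta^2}{2\pi^2\kappa\,\varepsilon}+C(\delta+\delta^{3/2}).$$
Choose $\theta=\min\{1,\varepsilon\}$. Since $2\pi^2\kappa>7$,
$$\frac E{E_*}\le1-\frac37\min\{1,\varepsilon\}+C(\delta+\delta^{3/2}).\tag{9}$$

Suppose that $\alpha^{39}\Lambda^{10}\to0$ along a sequence with $\Lambda\ge1$. Then $\delta\to0$, and (1) shows that $\min\{1,\varepsilon\}/\delta^{4/7}\to\infty$. By (9), $(E/E_*-1)/\delta^{4/7}\to-\infty$. So the lower bound in (BH) fails along the sequence. ∎

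Inequality (9) also shows that the error of order $\varepsilon$ in the lower bound of Theorem 1 is optimal when $\delta\ll\varepsilon\le1$.
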